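# Coarse Bids in Matroid Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study auctions in which bidders have independent values, the feasible sets of winners form a matroid, and each bidder can send only one of $k$ messages. A dominant-strategy auction loses at most a fraction $O(1/k^2)$ of the optimal welfare, whatever the number of bidders, the matroid, or the distributions. The same holds for revenue. We also show that $(i)$ for smooth distributions, the welfare loss is at most $(\pi^2/24+o(1))/k^2$ in every matroid, and this constant is best possible, $(ii)$ with $r$ identical items, the worst-case loss is of order $1/(k^2\sqrt r)$, and $(iii)$ without the matroid structure, the loss can be of order $1/k$.

## 1. Introduction

Auction theory lets bidders report real numbers, but many allocation systems accept much less. A request for bandwidth or computing time may carry one of a few priority labels, and a bidder may be unwilling to disclose more. The seller must then treat alike values that she would prefer to tell apart.

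Take a server that can admit a set of clients whenever its network can carry one unit of flow to each of them. The feasible sets form a matroid, as they do when a seller has several identical items, or slots for which only some bidders are eligible. There may be millions of clients, whose values differ by orders of magnitude. How many labels does the server need to come close to the efficient allocation? Must that number grow with the market?

Blumrosen, Nisan and Segal (2007) answer the first question for one item and a fixed number of bidders with bounded values: $k$ messages lose $O(1/k^2)$. They treat the growth of $k$ and the growth of the market separately. For matroids, Morgenstern and Roughgarden (2015) obtain a $1-\varepsilon$ fraction of the optimal revenue with $O(\varepsilon^{-1}(1+\log H))$ bid levels when values lie in $[1,H]$. This guarantee is free of the number of bidders, but its loss is linear in $1/k$ and grows with the range of values. To our knowledge, it has remained open whether the quadratic rate holds uniformly over matroid auctions.

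Our main result shows that it does. In every matroid, and for all independent values with finite means, $O(1/\sqrt\varepsilon)$ messages per bidder secure a $1-\varepsilon$ fraction of the optimal welfare. This order is necessary, so the worst-case requirement is $\frac12\log_2(1/\varepsilon)+O(1)$ bits per bidder.

The quadratic rate for a single bidder is intuitive. Pooling an interval of his values matters only when the value he must beat falls in that interval, and the resulting mistake costs no more than the interval's length. The difficulty is in adding up these mistakes. A large market may contain arbitrarily many *long shots*, bidders who are individually unlikely to win, and a matroid offers no single clearing price around which to place the intervals. We show that the expected number of winners who had a chance of at most $s$ is at most $s$ times the rank. This bound controls the sum in every matroid.

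The same bound identifies the exact constant. For any smooth instance, the loss is at most $(\pi^2/24+o(1))/k^2$, and single-item auctions come arbitrarily close to this. In this sense, no matroid is harder than a single item. Abundant supply helps: with $r$ identical items, the worst-case loss shrinks by a factor of order $\sqrt r$. Complementarities hurt: when winners come in fixed pairs, the quadratic rate fails.

### Related Literature

Our model is that of Blumrosen, Nisan and Segal (2007), with a general feasibility constraint. We use their observation that interval messages are optimal and can be elicited in dominant strategies. Kos (2012) studies optimal single-item mechanisms in this model. Blumrosen and Feldman (2013) extend the quadratic rate to general single-parameter problems with a fixed number of agents. Wilson (1989) and McAfee (2002) study coarse priority classes in continuum markets, and Bergemann and Pesendorfer (2007) study a seller who coarsens the bidders' own information.

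Posted prices use two messages. They obtain a $1-1/e$ fraction of the optimum in matroids and a $1-O(1/\sqrt r)$ fraction with $r$ items (Chawla et al., 2010; Yan, 2011). For one item, the optimal fraction is about $0.745$ (Peng and Tang, 2026). Our bound for $r$ items extends the $1/\sqrt r$ rate to every $k$.

Two of our tools are borrowed. Bounding a sum of critical values by the optimal welfare is standard in matroid prophet inequalities (Kleinberg and Weinberg, 2012). Describing a fine partition by its density of cutoffs, shifting it at random, and optimizing it with Hölder's inequality all come from quantization theory (Bennett, 1948; Gray and Neuhoff, 1998).

Section 2 sets up the model and Section 3 develops the tools. Section 4 contains the results for matroids, Section 5 treats identical items and complementarities, and Section 6 concludes. Proofs are in the Appendix.

## 2. Model

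A seller (she) faces bidders $i=1,\dots,n$ (each he). She can serve any set in a family $\mathcal I$. Unless we say otherwise, $\mathcal I$ consists of the independent sets of a matroid without loops. Bidder $i$ has a private value $X_i\ge0$ for being served. Values are independent and have finite means. We call the family together with the distributions an *instance*.

For $x\in\mathbb R^n_+$, write $x(I)=\sum_{i\in I}x_i$ and $W(x)=\max_{I\in\mathcal I}x(I)$. The optimal welfare is $\mathrm{OPT}=\mathbb E\,W(X)$, which we assume is positive.

In a *$k$-message protocol*, each bidder simultaneously sends one of $k$ messages, chosen on the basis of his own value. The seller then serves a feasible set, chosen on the basis of the messages. The protocol may depend on the instance and may use private or shared randomness. Its welfare is the expected total value of the bidders served. We study the relative loss

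$$L_k=1-\frac{\sup\{\text{welfare of a }k\text{-message protocol}\}}{\mathrm{OPT}}.$$

This definition ignores incentives. The next section shows that they can be provided at no cost.

## 3. Preliminary Analysis

### 3.1. Messages as intervals

In an *interval auction*, each bidder reports which of at most $k$ intervals contains his value. The seller serves the feasible set with the highest conditional expected value. A winner pays the left endpoint of the lowest interval with which he would have won.

**Lemma 1.** *Let $\mathcal I$ be any downward-closed family. For every $k$-message protocol, some interval auction with at most $k$ intervals per bidder has weakly higher welfare. In that auction, truthful reporting is dominant and ex-post individually rational.*

**Remark 1.** To bound $L_k$ from above, we may assume that values have no atoms in $(0,\infty)$. Indeed, each bidder can add independent uniform noise on $[0,\eta]$ to his value. This changes $\mathrm{OPT}$ and the welfare of any protocol by at most $n\eta$, and we can let $\eta\to0$. We make this assumption in all upper bounds, and write $\mu_i$ for the law of $X_i$ restricted to $(0,\infty)$.

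### 3.2. Critical values

Let $B(x)$ be the greedy set: scan the bidders with $x_i>0$ in decreasing order of $x_i$, breaking ties by index, and add each one who keeps the set feasible. Then $x(B(x))=W(x)$. Bidder $i$'s *critical value* is

$$\tau_i(x)=\inf\big\{t\ge0:\ i\text{ is not spanned by }\{j\ne i:x_j>t\}\big\}.$$

**Remark 2.** For all $x\in\mathbb R^n_+$:

- $(a)$ $\tau_i(x)$ equals zero or some $x_j$ with $j\neq i$. It does not depend on $x_i$, and it is nondecreasing, homogeneous of degree one, and 1-Lipschitz in the sup norm.
- $(b)$ If $x_i>\tau_i(x)$, then $i\in B(x)$. If $i\in B(x)$, then $x_i\ge\tau_i(x)$.
- $(c)$ A member of $B(x)$ remains a member when the other coordinates are lowered.
- $(d)$ $\sum_{i\in I}\tau_i(x)\le W(x)$ for every $I\in\mathcal I$.

The first three points follow from the definitions. For $(d)$, the members of $I$ with $\tau_i(x)>t$ lie in the span of $\{j:x_j>t\}$, and $W(x)=\int_0^\infty\operatorname{rank}\{j:x_j>t\}\,dt$.

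Define $S_i(x)=\Pr[\tau_i(X)\le x]$ and $m_i=\mathbb E\,\tau_i(X)$. The function $S_i$ is continuous on $[0,\infty)$. For $x>0$, it gives the probability that bidder $i$ wins the efficient auction with value $x$. Remark 2 and Markov's inequality yield

$$\sum_i\int xS_i(x)\,d\mu_i=\mathrm{OPT},\qquad W(m)\le\mathrm{OPT},\qquad x\big(1-S_i(x)\big)\le m_i.\tag{1}$$

### 3.3. Long shots

**Lemma 2.** *For every $y\in\mathbb R^n_+$ and every nonincreasing integrable $h:(0,1]\to\mathbb R_+$,*

$$\sum_i y_i\int S_i\,h(S_i)\,d\mu_i\ \le\ W(y)\int_0^1h(s)\,ds,$$

*where the integrand is zero when $S_i=0$.*

When $y=(1,\dots,1)$ and $h$ is the indicator of $(0,s]$, this is the bound on long shots from the Introduction. To see why it holds, give each bidder a deadline: the value at which his chance of winning falls to $s$. Choose a basis greedily by deadline. A member of this basis is still unspanned at his deadline with probability at most $s$. An exchange argument shows that the long shots who win can never outnumber these members.

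## 4. The Cost of Coarse Bids

**Theorem 1.** *In every matroid instance and for every $k$, some interval auction with at most $k$ messages per bidder has welfare at least $(1-10^4/k^2)\,\mathrm{OPT}$.*

We sketch the argument. Round each value $X_i$ up to a cutoff $Z_i$ and serve $B(Z)$. Rounding up only raises the critical values. Hence a bidder wins by mistake only if his original critical value lies between $X_i$ and $Z_i$, and the expected loss is at most

$$\sum_i\mathbb E\big[(Z_i-X_i)\,(S_i(Z_i)-S_i(X_i))\big].$$

We space one set of cutoffs by value and another by winning probability, so that each factor is of order $1/k$. The probability cutoffs are packed more tightly near $S_i=0$. This leaves a factor $\sqrt{S_i}$ in each term, which Lemma 2 can sum over any number of bidders. The two extreme intervals need separate treatment, because values are unbounded and the weakest bidders must be excluded.

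The theorem carries over to revenue through ironed virtual values.

**Corollary 1.** *Suppose each value has a continuous positive density on a bounded interval. In every matroid, some dominant-strategy, ex-post individually rational auction with $k+1$ messages per bidder earns at least a fraction $1-10^4/k^2$ of the optimal Bayesian revenue.*

The constant in Theorem 1 is crude. We next determine the right constant for fine partitions. Call an instance *smooth* if values lie in some interval $[0,T]$ and each $\mu_i$ has a density that is continuous on $[0,T]$. Atoms at zero are allowed.

**Theorem 2.**

- *$(i)$ Every smooth matroid instance satisfies $\limsup_{k\to\infty}k^2L_k\le\pi^2/24$.*
- *$(ii)$ For every $\varepsilon>0$, some smooth single-item instance satisfies $\liminf_{k\to\infty}k^2L_k\ge\pi^2/24-\varepsilon$.*

If bidder $i$'s cutoffs have density $k\rho_i$, his share of the loss is approximately $(24k^2)^{-1}\int S_i'\rho_i^{-2}\,d\mu_i$. We charge this share to the function

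$$c_i(x)=\frac{xS_i(x)}2+\frac{m_i}\pi\sqrt{S_i(x)\big(1-S_i(x)\big)}.\tag{2}$$

Summed over bidders, the first term costs half of $\mathrm{OPT}$ by (1). The second costs at most the other half by Lemma 2. The matroid plays no further role. What remains is a one-dimensional inequality, which shows that some $\rho_i$ makes $S_i'\rho_i^{-2}$ essentially no larger than $\pi^2c_i$.

## 5. Identical Items and Complementarities

When the seller has many identical items, most bidders are clear winners or clear losers. Only about $\sqrt r$ of them are in doubt, and coarse bids cost correspondingly less.

**Theorem 3.** *There are absolute constants $c,C>0$ such that the following hold for all $r\ge1$ and $k\ge2$, when any set of at most $r$ bidders is feasible.*

- *$(i)$ Every instance satisfies $L_k\le C/(k^2\sqrt r)$.*
- *$(ii)$ Some instance with identically distributed values satisfies $L_k\ge c/(k^2\sqrt r)$.*

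Taking $r=1$ shows that the order in Theorem 1 cannot be improved.

In a matroid, bidders are substitutes: raising one value never helps another bidder. The smallest departure from this is a seller who chooses among disjoint pairs of bidders.

**Proposition 1.** *For every $k$, there is an instance with $L_k\ge1/(155k)$ in which the bidders form disjoint pairs, the feasible sets are the subsets of a pair, and values are identically distributed.*

The best pair can reach its total through many different splits between its two members. Each member therefore has a wide range of relevant values, and $k$ intervals cannot resolve it.

## 6. Conclusion

In matroid auctions with independent values, the cost of restricting bidders to $k$ messages is of order $1/k^2$, however large or heterogeneous the market. For smooth instances the worst-case constant is $\pi^2/24$, and it is already reached in the limit of single-item auctions.

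Two questions remain. First, Theorem 2 fixes the instance and lets $k$ grow. We have not shown that $\pi^2/24$ remains the right constant when the matroid and the distributions may vary with $k$; for that case we have only Theorem 1. Second, we do not know the rate for bipartite matchings, where bidders can be complements but the construction behind Proposition 1 does not apply directly.

## Appendix

**Proof of Lemma 1.** The argument is that of Blumrosen, Nisan and Segal (2007). Fix the shared randomness at a realization with at least average welfare. Given the seller's rule and the other bidders' strategies, the expected welfare from each of bidder $i$'s messages is affine in $X_i$. Let him send the best message, breaking ties by index. This weakly raises welfare and partitions his values into at most $k$ intervals. Do this for each bidder in turn, and merge intervals of probability zero with a neighbor.

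Given the messages, the seller can do no better than to maximize the sum of conditional means, breaking ties by a fixed order on $\mathcal I$. Higher intervals have higher means, so a winner who reports a higher interval still wins. Under the stated payments, each bidder thus faces a price set by the others' reports. Truthful reporting wins when his value is above that price and loses when it is below. ∎

**Proof of Lemma 2.** We first show that, for every set $J$ of bidders and every $s\in(0,1]$,

$$\sum_{i\in J}\int S_i\,\mathbf 1\{S_i\le s\}\,d\mu_i\le s\operatorname{rank}(J).\tag{3}$$

Write $B=B(X)$. For $s=1$, the left side is $\mathbb E|B\cap J|$, so (3) holds. Let $s<1$. Bidders with $S_i(0)>s$ contribute nothing, and we remove them from $J$. For the others, let $a_i=\max\{x:S_i(x)\le s\}$. The left side of (3) is then $\mathbb E|D|$, where

$$D=\{i\in B\cap J:X_i\le a_i\}.$$

Let $I$ be a basis of $J$ chosen greedily in decreasing order of $a_i$. Put $I_0=\{j\in I:\tau_j(X)\le a_j\}$. Since $I$ is deterministic, $\mathbb E|I_0|\le s\operatorname{rank}(J)$. It suffices to prove that $|D|\le|I_0|$.

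We claim that $Q=I_0\cup(B\setminus D)$ spans every $i\in D$. We use induction in decreasing order of $X_i$. By the choice of $I$, bidder $i$ is spanned by $\{j\in I:a_j\ge a_i\}$. Consider such a $j$ outside $I_0$. Then $\tau_j(X)>a_j\ge a_i\ge X_i$. Hence $j$ is spanned by $\{l:X_l>X_i\}$, and therefore by $\{l\in B:X_l>X_i\}$. Each member of this last set either belongs to $B\setminus D$ or is spanned by $Q$ by the induction hypothesis. This proves the claim.

Thus $Q$ spans the independent set $B$. It follows that $|B|\le|I_0|+|B|-|D|$, which proves (3).

Now apply (3) to $J=\{i:y_i>t\}$ and integrate over $t$. This gives

$$\sum_iy_i\int S_i\mathbf 1\{S_i\le s\}\,d\mu_i\le sW(y).$$

Finally, each set $\{h>t\}$ is contained in $(0,s_t]$, where $s_t$ is its length. Take $s=s_t$ and integrate over $t$, using $\int_0^\infty s_t\,dt=\int_0^1h$. ∎

**Proof of Theorem 1.** We begin with a rounding bound that we also use for Theorem 3. Let $w(s)=s^{1/2}(1-s)^{1/4}$.

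**Lemma 3.** *Let $K\ge5$ be an integer, and let $\theta\in(0,\infty)^n$ satisfy $\mathbb E\,\tau_i(3X+2\theta)\le4\theta_i$ for all $i$. Put $b_i=\theta_i(K^2/4-1)$. Some $3K$-message protocol has welfare within*

$$\frac{110}{K^2}\sum_i\int(x+\theta_i)\,w(S_i(x))\,d\mu_i\ +\ \sum_i\Pr\big[\tau_i(3X+2\theta)\ge b_i\big]\int_{(b_i,\infty)}x\,d\mu_i\tag{4}$$

*of $\mathrm{OPT}$. Moreover, $m_i\le4\theta_i/3$ and $S_i(b_i)\ge1/2$.*

**Proof of Lemma 3.** Since $\tau_i(3X+2\theta)\ge3\tau_i(X)$, we have $m_i\le4\theta_i/3$. By (1), it follows that $S_i(b_i)\ge1/2$ and

$$(x+\theta_i)\big(1-S_i(x)\big)\le\tfrac73\theta_i.\tag{5}$$

*Step 1: The protocol.* Fix a bidder and drop his index. His cutoffs are of two kinds:

- the points $\theta\big((K/j)^2-1\big)$ for $j=2,\dots,K-1$, the largest of which is $b$;
- for each level $\ell\in\{(j/K)^4,\ 1-(j/K)^4:1\le j<K\}$, the largest $x$ with $S(x)\le\ell$, if there is one.

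Call a value $x$ *low* if $x=0$ or $S(x)\le K^{-4}$, *high* if $x>b$, and *intermediate* otherwise. Define $z(x)$ to be $0$ for a low value, $b$ for a high value, and the smallest cutoff at or above $x$ for an intermediate value. The function $z$ takes at most $3K$ values. Each bidder reports $Z_i=z_i(X_i)$, and the seller serves $A=B(Z)$.

*Step 2: The size of an interval.* Let $x$ be intermediate and write $z=z(x)$. For some $j\ge2$,

$$\theta\Big(\frac K{j+1}\Big)^2<x+\theta\le z+\theta\le\theta\Big(\frac Kj\Big)^2.$$

Hence $z+\theta\le\frac94(x+\theta)$, which shows that $Z\le3X+2\theta$ in all three cases. Since $(2j+1)/j^2\le15/(4(j+1))$ for $j\ge2$, we also have

$$z-x\le(x+\theta)\frac{2j+1}{j^2}\le\frac{15}{4K}(x+\theta)\sqrt{\frac{x+\theta}\theta}.\tag{6}$$

By the second kind of cutoff, $S^{1/4}$ rises by at most $1/K$ between $x$ and $z$, and $(1-S)^{1/4}$ falls by at most $1/K$. Put $\alpha=S(x)^{3/4}$ and $\beta=(1-S(x))^{3/4}$. Using $S(x)^{1/4}\ge1/K$ for the first bound below, and $\alpha+\beta\ge1$ for the last, we get

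$$S(z)-S(x)\le\frac{\min\{15\alpha,4\beta\}}K\le\frac{19\alpha\beta}{K(\alpha+\beta)}\le\frac{19\alpha\beta}K.\tag{7}$$

Multiply (6) by (7) and use (5). Since $\frac{15}4\cdot19\cdot\sqrt{7/3}<110$,

$$(z-x)\big(S(z)-S(x)\big)\le\frac{110}{K^2}(x+\theta)\,w(S(x)).\tag{8}$$

*Step 3: The loss.* Let $Z^+=\max\{Z,X\}$ coordinatewise, $A^+=B(Z^+)$ and $B=B(X)$. Since $A^+$ is optimal for $Z^+$, we have $X(B\setminus A^+)\le Z^+(B\setminus A^+)\le Z^+(A^+\setminus B)$. Therefore

$$W(X)-X(A)\le\sum_{i\in A^+\setminus B}(Z_i^+-X_i)+\sum_{i\in A^+\setminus A}X_i.$$

Only intermediate bidders contribute to the first sum. If such a bidder is in $A^+\setminus B$, then Remark 2 gives

$$X_i\le\tau_i(X)\le\tau_i(Z^+)\le Z_i.$$

Given $X_i=x$, this has probability at most $S_i(z_i(x))-S_i(x)$. His contribution is thus bounded by (8).

By Remark 2$(c)$, intermediate bidders do not appear in the second sum. A low bidder in $A^+$ has $X_i\ge\tau_i(Z^+)\ge\tau_i(X)$. Given $X_i=x$, he therefore contributes at most

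$$xS_i(x)\le K^{-2}x\sqrt{S_i(x)}\le2K^{-2}x\,w(S_i(x)).$$

A high bidder outside $A$ has $b_i\le\tau_i(Z)\le\tau_i(3X+2\theta)$, and the last variable is independent of $X_i$. Adding the three cases gives (4). ∎

We now choose $\theta$. By Remark 2$(a)$, the map

$$\theta\mapsto\Big(\frac{\mathrm{OPT}}{20n}+\frac14\,\mathbb E\,\tau_i(3X+2\theta)\Big)_{i}$$

is a contraction of $\mathbb R^n_+$ in the sup norm. Its fixed point $\theta$ satisfies the hypothesis of Lemma 3. By Remark 2$(d)$,

$$W(\theta)\le\tfrac1{20}\mathrm{OPT}+\tfrac14\big(3\,\mathrm{OPT}+2W(\theta)\big),$$

so $W(\theta)\le1.6\,\mathrm{OPT}$.

By (1) and $m_i\le4\theta_i/3$,

$$(x+\theta_i)\,w(S_i)\le(x+\theta_i)\sqrt{S_i}\le xS_i+\tfrac73\theta_i\sqrt{S_i}.$$

Lemma 2 with $h(s)=s^{-1/2}$ gives $\sum_i\theta_i\int\sqrt{S_i}\,d\mu_i\le3.2\,\mathrm{OPT}$. The first term of (4) is therefore at most $932\,\mathrm{OPT}/K^2$.

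In the second term, Markov's inequality bounds each probability by $4\theta_i/b_i\le20/K^2$. The integrals sum to at most $2\,\mathrm{OPT}$, by (1) and $S_i(b_i)\ge1/2$. Hence $L_{3K}\le972/K^2$.

The theorem is trivial for $k\le100$. For $k>100$, take $K=\lfloor k/3\rfloor\ge0.32k$. Then $L_k\le9500/k^2$, and Lemma 1 supplies the interval auction. ∎

**Proof of Corollary 1.** In this proof, let $v_i$ denote bidder $i$'s value and $\bar\varphi_i$ his ironed virtual value function, which is nondecreasing. Put $X_i=\max\{\bar\varphi_i(v_i),0\}$. We use two facts from Myerson (1981); see Hartline (2013, Chapter 3) for general feasible sets.

- The optimal revenue among Bayesian incentive compatible, interim individually rational mechanisms is $\mathbb E\,W(X)$.
- With threshold payments, a monotone allocation rule that depends only on the ironed virtual values earns the expected sum of the winners' ironed virtual values.

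Apply Theorem 1 to $X$. Add one message for bidders with $X_i=0$. The seller treats it as the lowest interval when she computes the winning set, and then removes its senders from that set. The rule is monotone, its threshold payments are determined by the messages, and its revenue equals the welfare of the interval auction for $X$. ∎

**Proof of Theorem 2.**

*Point $(i)$.* Normalize $T=1$, and let $f_i$ be the density of $\mu_i$. For $i\ne j$, let $R=\{l\notin\{i,j\}:X_l>x\}$. Define $\kappa_{ij}(x)$ as the probability that $R\cup\{j\}$ spans $i$ but $R$ does not. By the exchange property of matroid span, $\kappa_{ij}=\kappa_{ji}$.

For $x>0$, this event says that $\tau_i(X)=x$ when $X_j=x$, up to null sets. Hence $S_i$ has the continuous derivative

$$g_i=\sum_{j\ne i}\kappa_{ij}f_j\quad\text{on }[0,1].$$

*Step 1.* Let $\rho_1,\dots,\rho_n$ be continuous positive probability densities on $[0,1]$. We show that

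$$\limsup_{k\to\infty}k^2L_k\,\mathrm{OPT}\le\frac1{24}\sum_i\int\frac{g_i}{\rho_i^2}\,d\mu_i.\tag{9}$$

Extend each $\rho_i$ by constants to the real line, and let $\Phi_i(x)=\int_0^x\rho_i$. Put $q=k-2$. For each bidder, use shared randomness to draw an independent, uniformly shifted grid of mesh $1/q$. He reports either that $X_i=0$ or which grid cell contains $\Phi_i(X_i)$. This takes at most $k$ messages.

Let $Z_i$ be the preimage under $\Phi_i$ of the midpoint of that cell. Then, uniformly,

$$Z_i-X_i=\frac{V_i}{q\rho_i(X_i)}+o(1/k),$$

where the $V_i$ are uniform on $[-\frac12,\frac12]$ and independent of each other and of $X$. The seller scans the bidders with positive values in decreasing order of $Z_i$, adding each one who keeps the set feasible.

Let $\delta=O(1/k)$ be a bound on all $|Z_i-X_i|$. The realized loss is at most $2n\delta$. Call two bidders *close* if their values are positive and differ by at most $2\delta$. With no close pair there is no loss. Two or more close pairs occur with probability $O(\delta^2)$, so they contribute $O(k^{-3})$.

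If $\{i,j\}$ is the only close pair, the scanning order differs from the efficient one at most by transposing the adjacent bidders $i$ and $j$. A transposition changes the outcome only on the event that defines $\kappa_{ij}(X_i)$, and it then costs $|X_i-X_j|$.

Given $X_i=x$ and $V$, a transposition requires that $X_j-x$ lie, up to $o(1/k)$, between $0$ and

$$\xi=\frac1q\Big(\frac{V_i}{\rho_i(x)}-\frac{V_j}{\rho_j(x)}\Big).$$

Integrating $|X_j-x|$ over this range gives at most $f_j(x)\xi^2/2+o(k^{-2})$. Also, $\mathbb E\xi^2=(\rho_i(x)^{-2}+\rho_j(x)^{-2})/(12q^2)$. The expected loss is therefore at most

$$\frac1{24q^2}\sum_{i<j}\int_0^1\kappa_{ij}f_if_j\,(\rho_i^{-2}+\rho_j^{-2})\,dx+o(k^{-2}),$$

which proves (9).

*Step 2.* We choose the densities using the functions $c_i$ in (2).

**Lemma 4.** *For every $i$, $\int\sqrt{g_i/c_i}\,dx\le\pi$, where the integral is over $\{x\in(0,1):0<S_i(x)<1\}$.*

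**Proof of Lemma 4.** Drop the index. If $m=0$, the domain is empty. Otherwise it is an interval, on which we define

$$a=\frac{\pi x}{2m},\qquad v=\sqrt{\frac S{1-S}},\qquad\phi=\arctan v.$$

Then $g=2\sqrt{S(1-S)}\,\phi'$ and $c=\frac m\pi\sqrt{S(1-S)}\,(1+av)$. Hence $g/c=4a'\phi'/(1+av)$. Put

$$P=\frac{\sqrt{a'v'}}{1+av},\qquad Q=a'(1-S).$$

Since $\phi'=(1-S)v'$, the inequality of arithmetic and geometric means gives

$$\sqrt{g/c}=2\,(P^2Q\,\phi')^{1/4}\le P+\tfrac12Q+\tfrac12\phi'.$$

Each of $P$, $Q$ and $\phi'$ integrates to at most $\pi/2$. For $\phi'$ this is clear. For $Q$, it follows from $\int_0^\infty(1-S)\,dx=m$. For $P$, it follows from

$$\big(\arctan\sqrt{av}\big)'=\frac{a'v+av'}{2\sqrt{av}\,(1+av)}\ge P.$$

The three bounds add up to $\pi$. ∎

For $\eta>0$, take $\rho_i$ proportional to $\sqrt{g_i/(c_i+\eta)}+\eta$. On $(0,1)$, the derivative $g_i$ vanishes wherever $S_i\in\{0,1\}$. By Lemma 4, the normalizing constant is thus at most $\pi+\eta$, and

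$$g_i/\rho_i^2\le(\pi+\eta)^2(c_i+\eta).$$

Apply Lemma 2 with $y=m$ and $h(s)=\sqrt{(1-s)/s}$, whose integral is $\pi/2$. Together with (1), this gives

$$\sum_i\int c_i\,d\mu_i\le\tfrac12\mathrm{OPT}+\tfrac12W(m)\le\mathrm{OPT}.$$

Substituting in (9) and letting $\eta\to0$ proves point $(i)$.

*Point $(ii)$.* Let $Y$ be continuously differentiable on $[0,T]$, with $Y(0)>0$, $Y'>0$ and $Y(T)=1$. Let $n$ bidders compete for one item, each with distribution function $F=Y^{1/n}$. Then $\mathrm{OPT}=\int_0^T(1-Y)$. Write $f=F'$ and $g=(F^{n-1})'$. As $n\to\infty$, we have $nf\to Y'/Y$ and $g\to Y'$ uniformly. Take $n$ large enough that $F(0)\ge1/2$.

By Lemma 1, it suffices to consider interval auctions. Refining the intervals can only raise welfare. We may therefore make $\{0\}$ a separate interval, and add the cutoffs that divide $[0,T]$ into $M$ equal blocks. Each bidder then has at most $k+M$ intervals in $(0,T]$.

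Let $G_i$ be the distribution function of bidder $i$'s conditional mean. The loss is $\int_0^T(\prod_iG_i-F^n)\,dx$. Put $d_i=G_i/F-1$, which is at least $-1/2$. Then

$$\prod_i(1+d_i)\ge1+\sum_i\ln(1+d_i)\ge1+\sum_i(d_i-d_i^2).$$

The loss is therefore at least

$$\sum_i\int_0^T\big[F^{n-1}(G_i-F)-F^{n-2}(G_i-F)^2\big]\,dx.\tag{10}$$

Consider an interval of bidder $i$ with endpoints $a<b$ and length $\Delta$. Let $\underline f,\bar f$ be the minimum and maximum of $f$ on the block that contains it, and let $\underline g$ be the minimum of $g$ there. The function $D(t)=\int_a^t(F-G_i)$ vanishes at $a$ and $b$. Since $G_i$ equals $F(a)$ below the conditional mean and $F(b)$ above it,

$$D(t)\ge\tfrac12\underline f\,\min\{t-a,b-t\}^2.$$

Integration by parts gives

$$\int_a^bF^{n-1}(G_i-F)=\int_a^bgD\ge\underline f\,\underline g\,\Delta^3/24.$$

The subtracted term in (10) contributes at most $\bar f^2\Delta^3$, and $\bar f^2=O(n^{-2})$.

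Let $\psi=Y'^2/Y$ and fix $\gamma\in(0,1)$. For $M$ and $n$ sufficiently large, independently of $k$, every interval thus contributes at least

$$\frac{1-\gamma}{24n}\Big(\int_a^b\psi^{1/3}\Big)^3$$

to (10). Sum over intervals using Hölder's inequality, and then over bidders. This gives

$$\liminf_{k\to\infty}k^2L_k\ge\frac{1-\gamma}{24}\cdot\frac{\big(\int_0^T\psi^{1/3}\big)^3}{\int_0^T(1-Y)}.$$

Finally, let $Y_0(x)=x^2/(1+x^2)$ and take $Y(x)=Y_0(x+1/T)/Y_0(T+1/T)$. The denominator is at most $\int_0^\infty(1-Y_0)=\pi/2$. Since $Y_0'^2/Y_0=4/(1+x^2)^3$, the numerator tends to $\pi^3/2$ as $T\to\infty$. Choosing $T$ large and $\gamma$ small proves point $(ii)$. ∎

**Proof of Theorem 3.**

*Point $(i)$.* We may assume $n>r$, so that $\tau_i$ is the $r$-th highest of the other values. Let $N(x)$ be the number of values above $x$, and let $u(x)=\mathbb EN(x)$.

We first treat $2\le k<15$. If $u(0)\le r$, let $t=0$. Otherwise choose $t$ with $u(t)=r$. In both cases,

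$$\mathrm{OPT}\le rt+\sum_i\mathbb E(X_i-t)^+=\sum_i\mathbb E[X_i;X_i>t].$$

Ask each bidder whether his value exceeds $t$. Serve those who say yes, choosing $r$ of them uniformly if there are more than $r$. Suppose bidder $i$ says yes, and let $N'$ count the others who do. The mean and variance of $N'$ are at most $r$. He is therefore rejected with probability at most $\mathbb E(N'+1-r)^+/r\le2/\sqrt r$. Hence $L_k\le2/\sqrt r$, which suffices for these $k$.

Now let $k\ge15$ and $K=\lfloor k/3\rfloor$. Assigning the bidders independently and uniformly to $r$ bins, and counting the bins that hold a value above $x$, shows that

$$\mathbb E\min\{r,N(x)\}\ge r(1-e^{-u(x)/r})\ge\tfrac12\min\{r,u(x)\}.$$

Hence $\int_0^\infty\min\{r,u\}\,dx\le2\,\mathrm{OPT}$.

Set every $\theta_i$ equal to $\theta=12\,\mathrm{OPT}/r$. Since $m_i\le\mathrm{OPT}/r$, the hypothesis of Lemma 3 holds. For $x\ge\theta$, the integral bound gives $u(x)\le r\theta/(6x)$. Consequently,

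$$1-S_i(x)\le\frac{u(x)^r}{r!}\le\Big(\frac\theta{2x}\Big)^r\ \text{ for }x\ge\theta,\qquad\sum_i\int_{(\theta,\infty)}x\,d\mu_i\le2\,\mathrm{OPT}.\tag{11}$$

Consider the first sum in (4). By (11), values above $\theta$ contribute at most $4\cdot2^{-r/4}\,\mathrm{OPT}$. For the other values, note that $S_i(x)\le\Pr[N(x)\le r]$ and $1-S_i(x)\le\Pr[N(x)\ge r]$. The Chernoff bounds then give

$$w(S_i(x))\le\exp\Big(-\frac{(u(x)-r)^2}{8\max\{u(x),r\}}\Big).$$

The map $u$ sends the measure $\sum_i\mu_i$ to Lebesgue measure on $(0,u(0))$. Values up to $\theta$ therefore contribute at most

$$2\theta\int_0^\infty\exp\Big(-\frac{(u-r)^2}{8\max\{u,r\}}\Big)du=O(\theta\sqrt r)=O(\mathrm{OPT}/\sqrt r).$$

In the second sum, $\tau_i(3X+2\theta)=3\tau_i(X)+2\theta$. This reaches $b_i$ only if $\tau_i(X)\ge\theta K^2/24$. By (11), the probability is at most $24\cdot2^{-r}/K^2$, and the integrals sum to at most $2\,\mathrm{OPT}$. Thus (4) is $O(\mathrm{OPT}/(k^2\sqrt r))$.

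*Point $(ii)$.* Take $n=2r$ and $p=r^{-1/2}$. Each value is uniform on $(0,1)$ with probability $p$, and is otherwise equally likely to be $0$ or $1$. At every point of $(0,1)$, the density of $\tau_i=\tau_i(X)$ is at least

$$(2r-1)\,p\binom{2r-2}{r-1}\Big(\frac{1-p^2}4\Big)^{r-1}\ge\frac1{2e}.$$

Here we used $\binom{2r-2}{r-1}4^{1-r}\ge1/(2\sqrt r)$ and $(1-1/r)^{r-1}\ge1/e$.

Fix an interval auction, and let $A$ be the set it serves. Let $B$ be a set of $r$ highest bidders, and let $t$ be the midpoint of the $r$-th and $(r+1)$-th highest values. Since $|A|\le|B|$,

$$\begin{aligned}X(B)-X(A)&\ge\sum_{i\in B\setminus A}(X_i-t)+\sum_{i\in A\setminus B}(t-X_i)\\&\ge\frac12\sum_i\Big[(X_i-\tau_i)^+\mathbf 1\{i\notin A\}+(\tau_i-X_i)^+\mathbf 1\{i\in A\}\Big].\end{aligned}$$

Fix the values of the bidders other than $i$, and suppose $\tau_i$ lies in an interval of bidder $i$ with endpoints $a<b$ in $[0,1]$. The decision whether to serve $i$ is the same throughout that interval. The bracket therefore has conditional expectation at least $\frac p2\min\{\tau_i-a,b-\tau_i\}^2$.

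Integrate over $\tau_i$, and use that the cubes of at most $k$ lengths summing to one add up to at least $k^{-2}$. Each bracket then has expectation at least $p/(48ek^2)$. The loss is at least $\sqrt r/(48ek^2)$, while $\mathrm{OPT}\le r$. By Lemma 1, $L_k\ge1/(48e\,k^2\sqrt r)$. ∎

**Proof of Proposition 1.** Take $M=\lceil\exp(e^5k)\rceil$ pairs, let $\lambda=\ln M$, and let values be exponential with mean one.

A pair's total exceeds $t$ with probability $(1+t)e^{-t}$. Put $t_0=\lambda+\ln\lambda$. The probability that no pair's total exceeds $t$ is at most $e^{-\lambda}$ for $t\le\lambda$, and at most $\exp(-e^{t_0-t})$ for $\lambda\le t\le t_0$. The integral of this probability over $[0,t_0]$ is less than one. Hence

$$\mathrm{OPT}\ge\lambda+\ln\lambda-1\ge\lambda+\ln k+4.$$

Now fix an interval auction. Let $a_i$ be the left endpoint of the interval that contains $X_i$. Then $a_i\le X_i$, and bidder $i$'s conditional mean is at most $a_i+1$. For a pair $\{i,j\}$, sum over the at most $k$ left endpoints $a$ of bidder $i$:

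$$\Pr[a_i+a_j>t]\le\sum_a\Pr[X_i\ge a]\,\Pr[X_j>t-a]\le ke^{-t}.$$

Welfare is therefore at most

$$2+\int_0^\infty\min\{1,Mke^{-t}\}\,dt=\lambda+\ln k+3.$$

By Lemma 1, $L_k\ge1/(\lambda+\ln k+4)\ge1/(155k)$. ∎
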